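\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eul}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ps}{\sigma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\ord}{ord}
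\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title{Logarithmic Poisson desingularizations in dimension three and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reduce the singularities of Poisson subvarieties by weighted blowups that preserve the Poisson structure and have a simple normal crossings exceptional divisor. In a threefold this can be done for every Poisson subvariety, leaving only non-nilpotent and Du Val points; this strengthens a theorem of Lapointe, Matviichuk, Pym and Zupancic. In arbitrary dimension, we reduce any Poisson hypersurface with isolated singularities to one with compound Du Val singularities, and show that every isolated compound Du Val singularity can be unavoidable. The bound on the singular locus is sharp. In each ambient dimension at least four there are Poisson hypersurfaces with one-dimensional singular locus and arbitrarily large multiplicity, whose multiplicity cannot be lowered by any smooth Poisson modification over the singular locus.
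\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context}
Hironaka's embedded resolution theorem~\cite{Hir} holds in every dimension, and it is logarithmic: the exceptional divisor has simple normal crossings and is transverse to the resolved subvariety. When the ambient space carries a Poisson structure, one would like to keep both features while preserving the bracket. The difficulty is that a blowup usually gives the bracket a pole. Polishchuk~\cite{Pol} determined the ordinary blowups for which this does not happen.

Lapointe, Matviichuk, Pym and Zupancic~\cite{LMPZ} extended his criterion to weighted blowups, and combined it with the algorithm of Abramovich--Temkin--W\l{}odarczyk~\cite{ATW} and McQuillan~\cite{McQ}. Their main theorem reduces the singularities of a Poisson curve or surface in a threefold to two kinds that admit no Poisson blowup. For a surface these are the \defn{Du Val points}, where the surface has a Du Val singularity and the Poisson structure has an isolated zero. For a curve they are the points where the linearized bracket is not nilpotent. Their theorem does not control the exceptional divisor, and is confined to dimension three. Both limitations are raised as problems in \cite[\S1.3]{LMPZ}, and we address both here.

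\subsection{Results}
An orbifold is a smooth separated Deligne--Mumford stack of finite type over an algebraically closed field $\KK$ of characteristic zero. A \defn{Poisson triple} $(X,Y,\ps)$ consists of an orbifold $X$, a Poisson bivector $\ps$, and a reduced, nowhere dense, closed substack $Y$ to which $\ps$ is tangent. We do not ask that $Y$ have pure dimension.

A \defn{logarithmic Poisson modification} $(X',Y',\ps')\to(X,Y,\ps)$ is a finite sequence of weighted blowups, with centres over $Y_\sing$, such that at each stage $\ps$ lifts and the total exceptional divisor is a simple normal crossings Poisson divisor. We write $Y'$ for the strict transform and $E'$ for the final exceptional divisor.

\begin{theorem}[see \S\ref{sec:three}]\label{thm:A}
Every Poisson triple with $\dim X=3$ has a logarithmic Poisson modification such that $Y'$ is smooth and transverse to $E'$ outside a finite set. Each point of this set is of one of the following kinds.
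\begin{enumerate}
\item A Du Val point of the original triple, near which the modification is an isomorphism.
\item A non-nilpotent point: in suitable formal coordinates $\ps'=x\partial_x\wedge\partial_y$, the one-dimensional part of $Y'$ is a plane curve $\{x=g(y,z)=0\}$, and the union of $E'$ with the two-dimensional part of $Y'$ is empty or equal to $\{z=0\}$.
\end{enumerate}
\end{theorem}

Taking $Y$ of pure dimension and forgetting $E'$ recovers \cite[Theorem 1.1]{LMPZ} for algebraic orbifolds.

In higher dimension, recall from \cite{Reid} that a hypersurface singularity is \defn{compound Du Val} if some smooth threefold through the point meets it in a Du Val surface singularity.

\begin{theorem}[see Theorem~\ref{thm:koszul} and Proposition~\ref{prop:cdv}]\label{thm:B}
Let $(X,Y,\ps)$ be a Poisson triple of any dimension $\dim X\ge3$, where $Y$ is a hypersurface with isolated singularities. There is a logarithmic Poisson modification such that $Y'$ has only compound Du Val singularities, and meets each stratum of $E'$ in a hypersurface of multiplicity at most two.

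Conversely, every isolated compound Du Val germ is a Poisson hypersurface for some Poisson structure that lifts to no weighted blowup of the singular point.
\end{theorem}

The modifications in both theorems commute with surjective \'etale base change. Singular curves are harmless in Theorem~\ref{thm:A}, so one might hope to allow them in Theorem~\ref{thm:B}. This fails in every dimension above three, even if weighted blowups are replaced by general proper birational maps.

\begin{theorem}[see \S\ref{sec:counter}]\label{thm:C}
Let $n\ge4$ and $q\ge2$. There is a Poisson triple $(\bA^n,Y,\ps)$, where $Y$ is a normal hypersurface with one-dimensional singular locus and multiplicity $2q$ at the origin, that has the following property. Suppose that $X'\to\bA^n$ is a proper birational morphism of orbifolds, is an isomorphism over $\bA^n\setminus Y_\sing$, and that $\ps$ lifts to $X'$. Then the strict transform of $Y$ has multiplicity at least $2q$ at some point over the origin.
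\end{theorem}

The proofs rest on three observations.
\begin{itemize}
\item Running the algorithm of \cite{ATW} on the sixth root cover of the exceptional divisor makes it logarithmic (\S\ref{sec:log}).
\item Along an isolated hypersurface singularity $f=0$, the Poisson structure is the contraction of a trivector with $\dd f$, modulo $f$. This description survives blowing up, although the singularities cease to be isolated (\S\ref{sec:hyp}).
\item Along a curve of zeros of $\ps$, the Killing form of the linearized bracket is regular on every smooth Poisson model. This limits how far such a model can separate the branches of a nearby hypersurface (\S\ref{sec:counter}).
\end{itemize}
Logarithmic weighted resolution without a Poisson structure is due to Quek~\cite{Quek} and W\l{}odarczyk~\cite{Wlo}; see also \cite{ABQTW}. We use a variant because its numerical invariant suits the Poisson estimates. The trivector description is a Koszul complex argument, used in dimension three by Fraenkel~\cite{Fra} and in \cite{LMPZ}.

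\subsection{Implications and related questions}

\subsubsection{Complete resolutions}
A Du Val point cannot be blown up \cite[Corollary 7.18]{LMPZ}, and Theorem~\ref{thm:A} creates no new ones. So a Poisson surface in a threefold is resolved by a logarithmic Poisson modification if and only if it has no Du Val points.

\subsubsection{Higher codimension}
In codimension two, every hypersurface singularity can occur at a point that admits no Poisson blowup (Example~\ref{ex:codim}). Thus Theorem~\ref{thm:B} needs the hypothesis on the codimension as well as the one on the singular locus.

\subsubsection{Local obstructions}
In dimension three, each singularity that remains is obstructed for a local reason: no centre supported at the point allows $\ps$ to lift. The corresponding assertion is false in every higher dimension (Example~\ref{ex:nonlocal}). We do not know whether it holds for hypersurfaces with isolated singularities. Theorem~\ref{thm:B} determines the isolated singularities that must be allowed, but does not assert that every remaining point is obstructed for the given $\ps$.

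\section{Weighted blowups and boundaries}

We follow the conventions of \cite[\S2]{LMPZ}. Points are closed points, and local computations take place in \'etale charts.

\subsection{Centres and orders}
A \defn{centre} $Z$ is a filtration of $\cO_X$ by ideals $\cI_\lambda$, $\lambda\in\QQ_{\ge0}$, defined locally by coordinates $x_1,\dots,x_n$ with rational weights $w_i\ge0$. The ideal $\cI_\lambda$ is generated by the monomials of weight at least $\lambda$. The \defn{support} is the smooth locus cut out by the coordinates of positive weight. The \defn{exponent sequence} lists the numbers $1/w_i$ in increasing order, with $1/0=\infty$; we omit trailing infinities.

Giving $\dd x_i$ weight $w_i$ and $\partial_{x_i}$ weight $-w_i$ defines the order $\ord\xi$ of a tensor $\xi$. Its lowest weight part is the leading term $\lt\xi$. This is a homogeneous tensor on the weighted normal bundle $N=\operatorname{Spec}\operatorname{gr}\cO_X$, which has coordinates $\dot x_i$ and Euler field $\eul=\sum w_i\dot x_i\partial_{\dot x_i}$. The order is locally constant along the support, because the tensors of a given weight form a vector bundle there.

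Any coordinates $y_i$ at a point of the support with $y_i\in\cI_{w_i}$ define the same centre, since their leading terms generate $\operatorname{gr}\cO_X$. This has the following consequence.

\begin{lemma}\label{lem:equiv}
If a diagonalizable group preserves a centre and fixes a point of its support, then the centre is defined at that point by semi-invariant coordinates.
\end{lemma}
\begin{proof}
Choose an eigenbasis of the cotangent space compatible with the induced filtration, and lift each vector to an eigenfunction in the corresponding ideal $\cI_\lambda$.
\end{proof}

\subsection{Lifting polyvector fields}
Choose $m$ so that the $mw_i$ are coprime integers. The degeneration $B$ of $X$ to $N$ has coordinates $(x'_1,\dots,x'_n,u)$, with $x_i=u^{mw_i}x'_i$ and $N=\{u=0\}$. Let $B^\circ$ be the complement of the common zeros of the $x_i'$ of positive weight. The \defn{weighted blowup} is $X'=[B^\circ/\Gm]$, and its exceptional divisor is $\{u=0\}$. We need the following part of the lifting criterion.

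\begin{theorem}[{\cite[Theorem 3.3]{LMPZ}}]\label{thm:lift}
Let $Z$ be a centre of codimension at least two and $\xi$ a polyvector field. If $\ord\xi\ge0$, then $\xi$ lifts to the blowup and is tangent to the exceptional divisor. If $\ord\xi<0$ and $\xi$ lifts, then $\eul\wedge\lt\xi=0$.
\end{theorem}

A centre is \defn{conilpotent} if $\ord\ps\ge0$. This means that $\{x_i,x_j\}\in\cI_{w_i+w_j}$ for all $i,j$, or equivalently that $\{\cI_\lambda,\cI_\mu\}\subset\cI_{\lambda+\mu}$ for all $\lambda,\mu$.

\subsection{Boundaries}
A \defn{boundary} is a simple normal crossings divisor $E\subset X$. The \defn{stratum} through $p$ is the intersection of the components containing $p$; it is $X$ when $p\notin E$. A polyvector field is \defn{logarithmic} if it is tangent to every component, that is, if it is a section of $\wedge^\bullet\cT_X(-\log E)$.

A centre is \defn{adapted} to $E$ if local equations for the components can be included among its weighted coordinates. In that case the strict transform of $E$ and the exceptional divisor form a boundary $E'$ on the blowup, as one sees on $B$. By Theorem~\ref{thm:lift}, logarithmic polyvectors of non-negative order lift to logarithmic polyvectors. So, starting from $E=\varnothing$, a sequence of blowups of adapted conilpotent centres over $Y_\sing$ is a logarithmic Poisson modification.

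\section{Logarithmic singularity invariants}\label{sec:log}

No Poisson structure appears in this section. Exponent sequences are ordered lexicographically, and $f$ denotes a local equation of a hypersurface $Y\subset X$.

\subsection{The associated centre}
\begin{theorem}[{\cite{ATW,McQ}; see also \cite{Bra}}]\label{thm:ATW}
Among the germs of centres through $p\in Y$ with $\ord f\ge1$, there is a unique one with the largest exponent sequence $\inv_p(f)$. It satisfies $\ord f=1$, and the first entry of $\inv_p(f)$ is the multiplicity of $f$. The centre and the invariant commute with smooth pullback. The invariant is upper semicontinuous and takes values in a well-ordered set depending only on $\dim X$. Along the locus of maximal invariant, the germs glue to a centre supported exactly on that locus.
\end{theorem}

This is the \defn{associated centre}. The first assertion of the next lemma is known \cite{Wlo,Bra}; we include a short proof.

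\begin{lemma}\label{lem:lt}
Let $Z$ be the associated centre, $\ba$ its exponent sequence, and $f_0=\lt f$.
\begin{enumerate}
\item The invariant of $f_0$ equals $\ba$ on the zero section of $N$ and is smaller elsewhere. Its associated centre is given by the grading.
\item Every vector field tangent to $Y$ has non-negative order along $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $o$ be the point of the zero section over a point $p$ of the support. A closed $\Gm$-stable subset of $N$ contains the projection of each of its points to the zero section. After shrinking $X$ around $p$, we may therefore assume that the invariant of $f_0$ is maximal at $o$. By Lemma~\ref{lem:equiv}, its associated centre is defined by homogeneous coordinates $\dot y_i$ with some weights $w'_i$. Let $w_i$ be the degree of $\dot y_i$, and lift the $\dot y_i$ to weighted coordinates $y_i$ for $Z$.

Suppose that $J=\{i:w_i\ne w_i'\}$ is nonempty. Since $f_0$ has order one for $w$, maximality at $o$ gives $\max_J w'_i\le\max_J w_i$. For a small rational $\epsilon>0$, put $w''=(1-\epsilon)w+\epsilon w'$. Then $w''=w$ outside $J$ and $\max_Jw''_i<\max_Jw_i$, so the exponent sequence of $w''$ exceeds $\ba$.

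Now expand $f$ in the $y_i$. The monomials of $w$-weight one are those of $f_0$, and they have $w'$-weight at least one. All others have $w$-weight at least $1+\delta$ for a fixed $\delta>0$. Hence $f$ has $w''$-order at least one for small $\epsilon$, contradicting maximality at $p$. Thus $w'=w$. The locus where the invariant of $f_0$ is at least $\ba$ is closed, $\Gm$-stable, and agrees with the zero section near the zero section. It is therefore the zero section.

(2) Suppose that $\xi(f)\in(f)$ and $\ord\xi<0$. Then $\xi_0=\lt\xi$ annihilates $f_0$. It lowers degrees, so $\exp\xi_0$ is an automorphism of $N$ fixing $f_0$. By (1), this automorphism preserves the filtration by degree. But $\exp(\xi_0)\dot x_i$ has the component $\xi_0(\dot x_i)$ in degree less than $w_i$. Hence $\xi_0=0$, which is absurd.
\end{proof}

\subsection{Sixth roots of the boundary}
Let $E$ be a boundary, and suppose that $Y$ is reduced with no component in $E$. If $t_1,\dots,t_r$ are equations for the components of $E$ through $p$, form the smooth cover
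\[
\tilde X=\{s_1^6=t_1,\ \dots,\ s_r^6=t_r\}
\]
of a neighbourhood of $p$. The \defn{logarithmic invariant} at $p\in Y$ is the invariant of $f$ at the point of $\tilde X$ over $p$.

Units have sixth roots \'etale locally, so this is independent of the choices. It is upper semicontinuous and commutes with smooth pullback. It equals $(1)$ exactly when $Y$ is smooth and transverse to the stratum at $p$. For an exponent sequence $\ba$ we put $\kappa_k=1/a_1+\dots+1/a_k$.

\begin{proposition}\label{prop:log}
Suppose that the maximal logarithmic invariant $\ba$ exceeds $(1)$. The associated centres on the covers $\tilde X$ descend to a centre $Z$ on $X$, supported on the locus of maximal logarithmic invariant, with the following properties.
\begin{enumerate}
\item $Z$ is adapted to $E$ and has codimension at least two, and $\ord f=1$.
\item Logarithmic $k$-vectors have order at least $-\kappa_k$. Logarithmic vector fields tangent to $Y$ have non-negative order.
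\item On the blowup of $Z$, all logarithmic invariants of the strict transform $Y'$ with respect to $E'$ are smaller than $\ba$.
\end{enumerate}
\end{proposition}

We call $Z$ the \defn{logarithmic centre}. It is adapted because of symmetry, much as in the treatment of monomial ideals in \cite{ABQTW}.

\begin{proof}
Apply Lemma~\ref{lem:equiv} to the action of $\mu_6^r$ on $\tilde X$. On the cotangent space, the character of each $s_i$ occurs once and the remaining characters are trivial. A semi-invariant coordinate with the character of $s_i$ is $s_i$ times a unit. So the associated centre is defined by the $s_i$ together with functions on $X$. Replace $s_i$ by $t_i$ and multiply its weight by six. The result is an adapted centre on $X$ whose ideals are the invariant parts of those on $\tilde X$, and these local centres glue.

Functions and logarithmic polyvectors have the same orders on $X$ and $\tilde X$. This gives $\ord f=1$ and, with Lemma~\ref{lem:lt}, assertion (2). If the codimension were one, then on $\tilde X$ the function $f$ would be a unit times the $a_1$th power of a coordinate. This is impossible, since $a_1\ge2$ and $f$ remains reduced on $\tilde X$.

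For (3), we may compute on $B^\circ$, at a point of $\{u=0\}$. There $f=u^mf'$, where $f'$ defines $Y'$ and $f'|_{u=0}=\lt f$. Take sixth roots of the $t_i'$, and put $v^6=u$. On the resulting cover, $\{v=0\}$ is the weighted normal bundle of the associated centre on $\tilde X$, minus its zero section. The restriction of $f'$ to it is the leading term $f_0$ computed on $\tilde X$.

Let $p'$ be a point of $\{v=f'=0\}$. By the symmetry argument above, $v$ is a weighted coordinate for the associated centre of $f'$ at $p'$. Setting $v=0$ gives a centre for which $\ord f_0\ge1$. Its exponent sequence is obtained by deleting one entry, which cannot decrease the sequence. Thus $\inv_{p'}(f')\le\inv_{p'}(f_0)<\ba$ by Lemma~\ref{lem:lt}.
\end{proof}

\subsection{Small invariants}
From now on $\dim X\ge3$, and comparisons with $(2,3,6)$ involve only the first three entries. The next lemma is a logarithmic, higher-dimensional counterpart of \cite[Proposition 6.13]{LMPZ}. The weights in its proof go back to Reid~\cite{Reid}, and the same list of singularities arises in \cite{IR}.

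\begin{lemma}\label{lem:small}
Suppose that all logarithmic invariants are smaller than $(2,3,6)$. Let $C$ be the union of the components of $Y_\sing$ of codimension two in $X$.
\begin{enumerate}
\item The restriction of $f$ to any stratum has multiplicity at most two.
\item Every singular point of $Y$ outside $C$ is compound Du Val.
\item $C$ is smooth. The unweighted centre on $C$ is adapted to $E$, and every bivector tangent to $Y$ has non-negative order along it. After it is blown up, $Y'$ is smooth and transverse to $E'$ at all points over $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S$ be the stratum through $p\in Y$. In no coordinates on $S$ does $f|_S$ have order at least one for any of the weights
\begin{equation}\label{eq:weights}
(\tfrac13,\dots,\tfrac13),\qquad(\tfrac12,\tfrac14,\dots,\tfrac14),\qquad(\tfrac12,\tfrac13,\tfrac16,\dots,\tfrac16),
\end{equation}
truncated to length $\dim S$. Otherwise, giving each $s_i$ weight $\frac16$ would show that the logarithmic invariant is at least $(2,3,6)$. Only finite jets matter here, so formal coordinates are allowed. The first weight system gives (1).

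Let $p$ be singular on $Y$. By the Morse lemma with parameters, $f=x^2+h$ in formal coordinates that include $x$ and the $t_i$, with $h$ independent of $x$. Put $\bar h=h|_S$. By \eqref{eq:weights} and Weierstrass preparation, one of the following holds.
\begin{itemize}
\item[(A)] $\bar h$ has multiplicity two.
\item[(D)] $\bar h$ has multiplicity three, and its cubic part is not a cube.
\item[(E)] $\bar h$ is a unit times $y^3+yk+l$, with cubic part $y^3$, where $k,l$ are independent of $y$ and either $\operatorname{mult}k=3$ or $\operatorname{mult}l\le5$.
\end{itemize}
In each case there is a smooth formal surface in $\{x=0\}$ on which $h$ satisfies the same condition. Its product with the $x$-axis is a smooth formal threefold $M_0$, and the condition depends only on the $5$-jet of $f|_{M_0}$.

If $p\notin C$, then $Y_\sing$ has codimension at least three at $p$. By Bertini's theorem, a general smooth threefold with the same $5$-jet as $M_0$ meets $Y$ in a surface with an isolated singularity. The three conditions say that this singularity has type $A$, $D$ or $E$, respectively \cite[\S4.2]{KM}. This proves (2).

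If $p\in C$, then $h=y^2k$ for some non-unit $y$. Since $\bar h$ has multiplicity at most three, $y|_S$ has multiplicity one, and $k|_S$ is a unit or has multiplicity one. In the latter case the differentials of $y|_S$ and $k|_S$ are independent, as otherwise $f|_S$ would have order at least one for the last weights in \eqref{eq:weights}. Hence
\[
f=x^2+y^2\qquad\text{or}\qquad f=x^2+y^2z,
\]
where the displayed variables and the $t_i$ are part of a coordinate system. Thus $C=\{x=y=0\}$ is smooth and transverse to $E$.

At a general point of $C$, the hypersurface $Y$ has two transverse branches, so bivectors tangent to it have non-negative order. Finally, in the two charts of the blowup, the equation of $Y'$ is $x'^2+1$ and $1+y'^2$ in the first case, and $x'^2+z$ and $1+y'^2z$ in the second. These hypersurfaces are smooth and transverse to $E'$.
\end{proof}

\section{Poisson hypersurfaces in arbitrary dimension}\label{sec:hyp}

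Isolated singularities do not stay isolated under blowups. We therefore replace that hypothesis by one on the bivector, which does persist. Let $(X,Y,\ps)$ be a Poisson triple with $Y$ a hypersurface, and let $E$ be a boundary containing no component of $Y$.

\begin{definition}
The bivector $\ps$ is \defn{of Koszul type} if near each point of $Y$ it has the form
\begin{equation}\label{eq:koszul}
\ps=\iota_{\dd f}\tau+f\beta+\sum_i\xi_i\wedge\eta_i,
\end{equation}
where $\tau$ is a logarithmic trivector, $\beta$ is a logarithmic bivector, and the $\xi_i,\eta_i$ are logarithmic vector fields tangent to $Y$.
\end{definition}

The condition does not depend on the choice of $f$, because $\iota_{\dd(gf)}\tau=\iota_{\dd f}(g\tau)+f\iota_{\dd g}\tau$.

\begin{lemma}\label{lem:koszul}
Let $E=\varnothing$. If $Y$ has isolated singularities, then $\ps$ is of Koszul type. The same holds if $\dim Y_\sing\le1$ and there is locally a vector field $\epsilon$ with $\epsilon(f)=f$.
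\end{lemma}
\begin{proof}
Near $Y$, the critical locus of $f$ is $Y_\sing$. By depth sensitivity, the Koszul complex $(\wedge^\bullet\cT_X,\iota_{\dd f})$ is exact there in all positive degrees greater than $\dim Y_\sing$. Tangency gives $\iota_{\dd f}\ps=f\eta$ for a vector field $\eta$, and contracting again gives $\eta(f)=0$.

If the singularities are isolated, then $\eta=\iota_{\dd f}\beta$ for some $\beta$. So $\ps-f\beta$ is a cycle, and hence equals $\iota_{\dd f}\tau$ for some $\tau$. In the second case, use the cycle $\ps-\epsilon\wedge\eta$ instead.
\end{proof}

\begin{proposition}\label{prop:step}
Suppose that $\ps$ is of Koszul type and that the maximal logarithmic invariant $\ba$ is at least $(2,3,6)$. Then the logarithmic centre is conilpotent, and the lift of $\ps$ to its blowup is of Koszul type for $(Y',E')$.
\end{proposition}
\begin{proof}
The entry $a_1$ is an integer, and if $a_1=2$ then so is $a_2$ \cite[\S6.2]{LMPZ}. Thus $a_1\ge3$, or $a_1=2$ and $a_2\ge4$, or $(a_1,a_2)=(2,3)$ and $a_3\ge6$. In every case $\kappa_2\le\kappa_3\le1$.

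By Proposition~\ref{prop:log}, the polyvectors $f\tau$, $\iota_{\dd f}\tau$, $f\beta$, $\xi_i$ and $\eta_i$ all have non-negative order. Hence the centre is conilpotent, and they all lift to logarithmic polyvectors on $X'$. The lifts of $\xi_i$ and $\eta_i$ are tangent to $Y'$.

Let $f'$ be a local equation of $Y'$. The lifts of $f\tau$ and $f\beta$ vanish on a dense open subset of the reduced divisor $Y'$. They therefore equal $f'\tau'$ and $f'\beta'$, with $\tau'$ and $\beta'$ logarithmic. Moreover, $f/f'$ is a unit times a power of the equation of the exceptional divisor, so $\alpha=\dd\log(f/f')$ is a logarithmic one-form. We obtain
\[
\iota_{\dd f}\tau+f\beta=\iota_{\dd\log f}(f'\tau')+f'\beta'=\iota_{\dd f'}\tau'+f'(\iota_\alpha\tau'+\beta'),
\]
which has the required form.
\end{proof}

\begin{theorem}\label{thm:koszul}
Suppose that $\ps$ is of Koszul type for $E=\varnothing$. Then $(X,Y,\ps)$ has a logarithmic Poisson modification such that $Y'$ has only compound Du Val singularities, and meets each stratum of $E'$ in a hypersurface of multiplicity at most two.
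\end{theorem}
\begin{proof}
Blow up the logarithmic centre for as long as the maximal logarithmic invariant is at least $(2,3,6)$. The centres are conilpotent by Proposition~\ref{prop:step}. They lie in the singular locus or the boundary, hence over the original $Y_\sing$. The process stops by Proposition~\ref{prop:log} and well-ordering. Now blow up the locus $C$ of Lemma~\ref{lem:small}. By that lemma, this centre is adapted and conilpotent, and the result has the stated properties.
\end{proof}

Together with Lemma~\ref{lem:koszul}, this proves the first part of Theorem~\ref{thm:B}. The centres do not depend on the decomposition \eqref{eq:koszul}, so they commute with surjective \'etale base change.

\section{Poisson subvarieties of threefolds}\label{sec:three}

Throughout this section $\dim X=3$.

\subsection{Surfaces}
Away from the boundary we use the following result.

\begin{proposition}[{\cite[Proposition 7.21]{LMPZ}}]\label{prop:LMPZ}
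Let $p$ be a singular point of a Poisson surface $Y$ in a threefold, at which the associated centre is not conilpotent. Then $p$ is a Du Val point, or $Y$ has a Whitney umbrella singularity $x^2=y^2z$ at $p$.
\end{proposition}

On the boundary there are no exceptions.

\begin{lemma}\label{lem:boundary}
Let $Y$ be a Poisson surface and $E$ a Poisson boundary containing no component of $Y$. Every connected component of the logarithmic centre that meets $E$ is conilpotent.
\end{lemma}
\begin{proof}
Work on $\tilde X$ over a point of $E$. The bivector $\ps$ lifts because it is logarithmic. Let $s$ be one of the roots $s_i$, and write $\iota_{\dd f}\ps=f\eta$ and $\iota_{\dd s}\ps=s\zeta$. We have $\eta(f)=0$ and $s\zeta(f)=-f\eta(s)$. Since $s$ and $f$ are coprime, both $\eta$ and $\zeta$ are tangent to $\{f=0\}$. By Lemma~\ref{lem:lt}, they have non-negative order.

Suppose that $\ord\ps<0$, and put $f_0=\lt f$. Comparing orders shows that $\lt\ps$ is annihilated by both $\dd f_0$ and $\dd\dot s$. A nonzero bivector in dimension three has a kernel of generic rank one, so $\dd f_0\wedge\dd\dot s=0$. As $f_0$ is homogeneous of positive degree, it is a constant times a power of $\dot s$. By Lemma~\ref{lem:lt}, the centre then has codimension one. This contradicts Proposition~\ref{prop:log}.
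\end{proof}

\begin{proposition}\label{prop:surface}
Let $Y$ be a Poisson surface and $R$ its finite set of Du Val points. There is a logarithmic Poisson modification that is an isomorphism near $R$, such that $Y'$ is smooth and transverse to $E'$ outside $R$.
\end{proposition}
\begin{proof}
At each stage, let $\ba$ be the maximal logarithmic invariant on the complement of $R$, and suppose that $\ba>(1)$. The points of $R$ are isolated singularities off the boundary. So the logarithmic centre of the complement is closed in the whole orbifold. If it is conilpotent, blow it up; then $\ba$ decreases.

Otherwise, by Lemma~\ref{lem:boundary}, it has a component that is not conilpotent and misses the boundary. Off the boundary the current triple agrees with the original one, so this component contains no Du Val point. By Proposition~\ref{prop:LMPZ} it is a Whitney umbrella point, and hence $\ba=(2,3,3)$. Apply Lemma~\ref{lem:small} on the complement of $R$, and blow up the curve $C$. This removes all Whitney umbrellas without increasing $\ba$. Unless the process is finished, the next logarithmic centre is conilpotent.

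Thus $\ba$ decreases after at most two steps, and the process terminates.
\end{proof}

\subsection{Curves}
Let $D$ be a Poisson boundary and $\Gamma$ a Poisson curve with no component in $D$. Then $\ps$ vanishes on $\Gamma$. For $p\in\Gamma$ with maximal ideal $\fm$, the bracket makes $\fg=\fm/\fm^2$ a Lie algebra.

\begin{lemma}\label{lem:curve}
Suppose that $\Gamma$ is singular at $p$, or that $p\in\Gamma\cap D$.
\begin{enumerate}
\item If $\fg$ is nilpotent, there is a canonical conilpotent centre supported at $p$ and adapted to $D$, with weights $(1,1,1)$ or $(2,1,1)$, such that $\cI_j\cO_\Gamma=\fm^j\cO_\Gamma$ for all integers $j\ge0$.
\item If $\fg$ is not nilpotent, there are formal coordinates in which $\ps=x\partial_x\wedge\partial_y$, $\Gamma\subset\{x=0\}$, and $D$ is empty or equal to $\{z=0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $t$ is the equation of a component of $D$ through $p$, then $\{t,-\}=t\zeta$ for a vector field $\zeta$. The product $t\zeta$ vanishes on $\Gamma$, and $t$ vanishes on no branch of $\Gamma$. Hence $\zeta(p)=0$, that is,
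\begin{equation}\label{eq:central}
\{t,\cO_X\}\subset t\fm.
\end{equation}
In particular, the class of $t$ is central in $\fg$.

(1) If $\fg$ is abelian, take the unweighted centre. Otherwise $\fg$ is the Heisenberg algebra. Choose coordinates $(x,y,z)$ with $\{y,z\}\equiv x$ modulo $\fm^2$, and give them weights $(2,1,1)$. This centre depends only on the line $[\fg,\fg]$. Since $\{y,z\}$ vanishes on $\Gamma$, we have $x\in\fm^2\cO_\Gamma$, so the filtration induced on $\Gamma$ is the $\fm$-adic one. We have $\{y,z\}\in\cI_2$, and it remains to show that $F=\{x,y\}$ and $G=\{z,x\}$ lie in $\cI_3$.

Suppose that $p\in D$. The centre of $\fg$ is one-dimensional, so exactly one component $\{t=0\}$ passes through $p$, and we may take $x=t$. The centre is then adapted, and \eqref{eq:central} gives $F,G\in\cI_3$.

Suppose instead that $p\notin D$, so that $\Gamma$ is singular. Take $x=\{y,z\}$. Then formally $\Gamma=\{x=g(y,z)=0\}$, with $g$ reduced of multiplicity at least two. The Jacobi identity reads
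\[
x(G_z-F_y)=G_xF-F_xG.
\]
Write $F|_{x=0}=g\alpha$ and $G|_{x=0}=g\beta$. Differentiating the identity in $x$ and setting $x=0$ gives $\beta g_z-\alpha g_y\in(g)$. So the vector field $\beta\partial_z-\alpha\partial_y$ is tangent to $\Gamma$, and must vanish at its singular point. Hence $F|_{x=0}$ and $G|_{x=0}$ have multiplicity at least three. Since $F,G\in\fm^2$, it follows that $F,G\in\cI_3$.

(2) First, $\dim[\fg,\fg]\le1$. If $p\in D$, this holds because $\fg$ has a nonzero central element. If $\Gamma$ is singular, it holds because $[\fg,\fg]$ annihilates the Zariski tangent space of $\Gamma$. As $\fg$ is not nilpotent, the linear part of $\ps$ is isomorphic to $x\partial_x\wedge\partial_y$. By \cite[Proposition 5.7(1)]{LMPZ}, a Poisson structure with this linear part is formally isomorphic to
\[
(x\partial_x+h(z)\partial_z)\wedge\partial_y,\qquad h\in z^2\KK[[z]].
\]
A smooth Poisson surface through $p$ is preserved by $\{x,-\}=x\partial_y$. It is thus equal to $\{x=0\}$ or preserved by $\partial_y$, and in both cases it contains the $y$-axis.

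If $h\ne0$, the zero set of $\ps$ is the $y$-axis, which must then be $\Gamma$. So $\Gamma$ is smooth and no component of $D$ can pass through $p$, contrary to hypothesis. Hence $h=0$ and $\Gamma\subset\{x=0\}$. A component of $D$ through $p$ differs from $\{x=0\}$ and is preserved by $x\partial_x$ and $x\partial_y$. It is therefore $\{z=0\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
Let $Y_2$ and $\Gamma$ be the unions of the components of $Y$ of dimension two and one. They are Poisson, since a derivation preserving a radical ideal preserves its minimal primes. The isolated points of $Y$ will not be touched.

Apply Proposition~\ref{prop:surface} to $Y_2$, and keep the same names for the strict transforms. Outside the set $R$ of Du Val points, $D=E\cup Y_2$ is a Poisson boundary containing no component of $\Gamma$. The curve $\Gamma$ misses $R$, because the points of $R$ are isolated zeros of $\ps$.

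Call a point of $\Gamma$ \emph{bad} if $\Gamma$ is singular there, meets $Y_2$ there, or fails to be transverse to the stratum of $E$. There are finitely many bad points, and they lie over $Y_\sing$. Blow up the centre of Lemma~\ref{lem:curve}(1) at every bad point with $\fg$ nilpotent, and repeat. The centres are adapted to $D$, so outside $R$ the surface $Y_2$ stays smooth and transverse to the exceptional divisor.

If the process did not stop, there would be an infinite chain of bad points, each lying over the previous one. The strict transform of $\Gamma$ is $\operatorname{Proj}\bigoplus_j\cI_j\cO_\Gamma$, which is its ordinary blowup at the point. So $\Gamma$ eventually becomes smooth along the chain. From then on, each new exceptional divisor meets $\Gamma$ with multiplicity one, while each positive intersection multiplicity with an older component of $D$ drops. After finitely many further steps, only the newest exceptional divisor passes through the point. The point is then not bad, a contradiction.

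When the process stops, Lemma~\ref{lem:curve}(2) describes all remaining bad points. Every centre used was canonical, so the construction commutes with surjective \'etale base change.\qed

\section{Obstructions in higher dimension}

\subsection{Points that cannot be blown up}
\begin{lemma}\label{lem:casimir}
Suppose that $\ps$ lifts to the blowup of a centre of codimension at least two, and that a nonzero Casimir function $c$ vanishes on the support. Then the centre is conilpotent.
\end{lemma}
\begin{proof}
Otherwise $\eul\wedge\lt\ps=0$ by Theorem~\ref{thm:lift}. The differential of $\lt c$ annihilates $\lt\ps$. Contracting with it gives $\ord(c)\,\lt(c)\,\lt(\ps)=0$, which is impossible.
\end{proof}

If $\ps(p)=0$ and a conilpotent centre passes through $p$, then the conormal space of its support is a nilpotent ideal of $\fg=\fm/\fm^2$. Indeed, $\{\cI_\lambda,\cI_\mu\}\subset\cI_{\lambda+\mu}$, and $\cI_\lambda\subset\fm^2$ for large $\lambda$.

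The next result extends \cite[Corollary 7.18]{LMPZ} and completes the proof of Theorem~\ref{thm:B}.

\begin{proposition}\label{prop:cdv}
Let $Y=\{f=0\}$ have a compound Du Val singularity at $p$. Choose coordinates $(x,y,z,t_1,\dots,t_{n-3})$ such that $T=Y\cap\{t=0\}$ is Du Val. Then $\ps=\iota_{\dd f}(\partial_x\wedge\partial_y\wedge\partial_z)$ is a Poisson structure tangent to $Y$, and it does not lift to the blowup of any centre supported at $p$.
\end{proposition}
\begin{proof}
The bivector $\ps$ is a family of Jacobian Poisson structures, with Casimirs $f$ and $t_i$. On the smooth locus of $T$ it is inverse to a generator $\omega$ of the dualizing sheaf.

Suppose that $\ps$ lifts. By Lemma~\ref{lem:casimir}, it is tangent to the exceptional divisor $\{u=0\}$. This divisor meets the strict transform $T'$ in a curve. In a chart, choose a function $g$ that is nonconstant on a component of that curve. Then $\{u,g\}/u$ is regular, so
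\[
\omega=\pm\frac{\dd\log u\wedge\dd g}{\{u,g\}/u}
\]
has a pole along a curve in the normalization of $T'$. This is impossible, because Du Val singularities are canonical.
\end{proof}

\begin{example}\label{ex:codim}
As in \cite[\S4.3]{LMPZ}, consider $\ps=x\partial_x\wedge\partial_y$, now on $\bA^n$ with $n\ge3$. Every subvariety of $\{x=0\}$ is Poisson. At each point of this hyperplane, $\fg$ is not nilpotent and a nonzero Casimir vanishes. So $\ps$ lifts to no weighted blowup of the point.
\end{example}

\begin{example}\label{ex:nonlocal}
On $\bA^n$ with $n\ge4$ and coordinates $(x,y,z,t,\dots)$, put
\[
Q=x^2+yz,\qquad\ps=\iota_{\dd Q}(\partial_x\wedge\partial_y\wedge\partial_z),\qquad Y=\{Q^2=t^3\}.
\]
Then $Y_\sing=\{Q=t=0\}$. Near any smooth point of $Y_\sing$, the Casimirs $Q$ and $t$, with weights $\frac12$ and $\frac13$, define a conilpotent centre whose blowup resolves $Y$.

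Suppose that $\ps$ lifts along a centre through the origin with support in $Y_\sing$. By Lemma~\ref{lem:casimir}, the conormal space of the support is a nilpotent ideal of $\fg=\mathfrak{sl}_2\oplus\KK^{n-3}$. It thus lies in the second summand, so the tangent space of the support contains the $(x,y,z)$-space. This is incompatible with the vanishing of $Q$ on the support.

Hence every finite sequence of Poisson weighted blowups over $Y_\sing$ is an isomorphism near the origin. It leaves singular points that could be resolved locally.
\end{example}

\subsection{A multiplicity that cannot be lowered}\label{sec:counter}
We now prove Theorem~\ref{thm:C}. Fix $q\ge2$ and integers $r>k>4q$. On $\bA^n$ with coordinates $(t,x,y,z,v_1,\dots,v_{n-4})$, put
\[
Q=x^2+yz,\qquad f=Q^q+t^k+(t+x)^r+\sum_iv_i^r,\qquad Y=\{f=0\}.
\]
With $c=\frac1r-\frac1k\ne0$, define
\[
\xi=\frac tk\partial_t+\Big(\frac xr+ct\Big)\partial_x+\sum_i\frac{v_i}r\partial_{v_i},\qquad\eta=y\partial_y-z\partial_z,
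\]
\[
\ps=\xi\wedge\eta+\Big(2x\,\xi(x)-\frac Qq\Big)\partial_y\wedge\partial_z.
\]
The coefficients of $\ps$ are quadratic, so $\ps$ does lift to the ordinary blowup of the origin.

\begin{lemma}\label{lem:example}
$(\bA^n,Y,\ps)$ is a Poisson triple, and $Y$ is normal. The locus $Y_\sing$ is one-dimensional, and near the origin it is contained in $\{t=0\}$.
\end{lemma}
\begin{proof}
For $g=Q$, $t$, $t+x$ and $v_i$, direct computation gives $\iota_{\dd g}\ps=\frac1jg\eta$ with $j=q$, $k$, $r$ and $r$, respectively. Hence $\iota_{\dd f}\ps=f\eta$. These formulae also show that, in the coordinates $(t,x,v,Q,y)$ on $\{y\ne0\}$,
\[
\ps=\big(\xi+\tfrac1qQ\partial_Q\big)\wedge y\partial_y.
\]
The two factors commute, so $\ps$ is Poisson.

At a singular point of $Y$ we have $v=0$ and $Qy=Qz=0$. Where $Q=0$, the remaining equations give $t=x=yz=0$, a pair of lines along which $Y$ is singular. Where $Q\ne0$, we have $y=z=0$, and $(t,x)$ is a singular point of the plane curve
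\[
x^{2q}+t^k+(t+x)^r=0.
\]
For the weights $\frac1{2q}$ on $x$ and $\frac1k$ on $t$, this equation has leading term $x^{2q}+t^k$. So its singularity at the origin is isolated. This proves the claims about $Y_\sing$, and normality follows from Serre's criterion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
\emph{The Killing form.} Along the $t$-axis, $\ps$ vanishes and $Q$ vanishes to order two. In the cotangent Lie algebra $\fg$ at a point of this axis, the classes of $x,y,z$ span an ideal, with
\[
[x,y]=ct\,y,\qquad[x,z]=-ct\,z,\qquad[y,z]=2ct\,x.
\]
Evaluating the Killing form $K$ of $\fg$ on the element $Q\in\operatorname{Sym}^2\fg$ gives
\begin{equation}\label{eq:killing}
K(Q)=K(x,x)+K(y,z)=2c^2t^2+4c^2t^2=6c^2t^2.
\end{equation}

Let $X'\to\bA^n$ be as in the theorem. By properness, after a substitution $t=s^\ell$, the formal $t$-axis lifts to an arc $\gamma\colon\operatorname{Spec}\KK[[s]]\to X'$. Put $p'=\gamma(0)$, and lift $\gamma$ to a chart with coordinates $w_1,\dots,w_n$ centred at $p'$. Let $\nu$ be the $s$-adic valuation normalized by $\nu(s^\ell)=1$.

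The chart is \'etale over $\bA^n$ at the generic point of $\gamma$. So \eqref{eq:killing} can also be computed in the basis $\dd w_i$, over $\KK((s))$. Since $\ps$ is regular on $X'$, the structure constants in this basis lie in $\KK[[s]]$. Hence so do the entries $K^{ij}$ of the Killing form. Put
\[
H_{ij}=\tfrac12(\partial_{w_i}\partial_{w_j}Q)(\gamma)\in\KK[[s]].
\]
Then $\sum K^{ij}H_{ij}=6c^2s^{2\ell}$, so $\nu(H_{ij})\le2$ for some $i,j$.

\emph{Restriction to a surface.} Near $p'$, write $f=ef'$, where $f'$ is an equation of the strict transform $Y'$. The factor $e$ vanishes only over $Y_\sing$, so it divides a power of $t$ by Lemma~\ref{lem:example}. Let $\mu$ be the multiplicity of $f'$ at $p'$.

For $a\in\KK^n$ and a function $g$ near $p'$, set
\[
g_a=g(\gamma(s)+\lambda a)\in\KK[[s,\lambda]].
\]
For general $a$, the monomial $\lambda^\mu$ occurs in $f'_a$, and
\[
Q_a=H\lambda^2+O(\lambda^3),\qquad H=\sum H_{ij}a_ia_j,\qquad\nu(H)\le2.
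\]

\emph{Initial forms.} Since $k>4q$, there is a rational $\rho>1$ with $q(2+2\rho)<k$. Extend $\nu$ to the monomial valuation on $\KK[[s,\lambda]]$ with $\nu(\lambda)=\rho$. For a nonzero series $g$, let $d(g)\ge0$ be the degree in $\lambda$ of its initial form. This number is additive on products.

We have $t_a=s^\ell+O(\lambda)$, so $d(t_a)=0$ and therefore $d(e_a)=0$. The series $t_a$, $(t+x)_a$ and $(v_i)_a$ all have valuation at least one. Hence
\[
\nu(f_a-Q_a^q)\ge k>q(2+2\rho)\ge\nu(Q_a^q),
\]
so $f_a$ and $Q_a^q$ have the same initial form. As $\lambda^2$ divides $Q_a$, we obtain
\[
d(f'_a)=d(f_a)=q\,d(Q_a)\ge2q.
\]
On the other hand, $d(f'_a)\le\mu$, because $\lambda^\mu$ occurs in $f'_a$. Therefore $\mu\ge2q$.
\end{proof}

\end{document}
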